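\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\best}{\mathrm{top}}

\title{On the Approximability of Capacitated Metric Covering Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the capacitated metric multi-cover problem, clients in a metric space must be assigned to at most $t$ servers without exceeding any server's capacity. A server pays the $\alpha$-th power of the distance to its farthest client. Without capacities, the problem has a constant factor approximation for every fixed $\alpha\ge1$. With capacities, constant factors are known in time exponential in $t$, and it has been open whether polynomial time suffices.

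We show that it does not, for any $\alpha>1$. Approximation within any power of $\log n$ is NP-hard, and a factor of $2^{\log^{1-\varepsilon}n}$ is impossible unless NP has quasi-polynomial time algorithms. This holds with coverage demand one and two distinct capacities, in Euclidean space of any fixed dimension above $\alpha+1$. If all capacities are equal, the problem is still $\Omega(\log n)$-hard in general metrics. For $\alpha=1$ and demand one, we give an $O(\log n)$ approximation with arbitrary capacities. Thus, unless $\mathrm{P}=\mathrm{NP}$, capacitated clustering under the $\ell_p$ norm of the radii has a polylogarithmic approximation exactly when $p=1$ or $p=\infty$.
\end{abstract}

\section{Introduction}

An instance of the \emph{capacitated metric multi-cover problem} (capacitated MMC) has a set $X$ of clients and a set $Y$ of servers in a metric space $(X\cup Y,d)$, an integer capacity $c(y)$ for each server, a coverage demand $k$, and a bound $t$. A solution opens at most $t$ servers and assigns every client to $k$ distinct open servers, with at most $c(y)$ clients assigned to $y$. The \emph{radius} $r(y)$ is the largest distance from $y$ to a client assigned to it, and is zero if there is none. We wish to minimize
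\[
\sum_{y\in Y} r(y)^\alpha ,
\]
where $\alpha\ge1$ is a fixed rational number. We write $n=|X|+|Y|$, and take $k=1$ unless we say otherwise.

With unbounded capacities this is the $t$-MMC problem of Bhowmick, Inamdar and Varadarajan~\cite{BIV}. With $k=1$ it is capacitated clustering under the $\ell_\alpha$ norm of the radii, up to taking an $\alpha$-th root of the objective. The case $\alpha=1$ is the capacitated \emph{sum of radii} problem, and $\alpha=2$ models the power used by wireless transmitters. We call an instance \emph{uniform} if all its capacities are equal.

\subsection{Prior Work}

Without capacities, good approximations exist in every metric. Charikar and Panigrahy~\cite{CP} obtained a constant factor for $k=1$. Bhowmick et al.~\cite{BIV} removed the dependence on $k$, with a factor of $2\cdot108^\alpha$ when $t=|Y|$ and $4\cdot540^\alpha$ in general. For $t=|Y|$, there is a quasi-polynomial time approximation scheme when $k=1$~\cite{BV}, and a polynomial time scheme for arbitrary demands in Euclidean space of fixed dimension~\cite{HFWX}.

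\medskip\noindent\textbf{Covering with capacities.}
If the objective is the largest radius, constant factors survive the introduction of arbitrary capacities~\cite{CHK,An}. For the other norms, the known constant factors need time exponential in $t$. Inamdar and Varadarajan~\cite{IV} gave the first such algorithm, for uniform capacities and $\alpha=1$. Bandyapadhyay, Lochet and Saurabh~\cite{BLS} allowed arbitrary capacities. Jaiswal, Kumar and Yadav~\cite{JKY} improved the factors and treated $\ell_p$ norms, and Filtser and Gadekar~\cite{FG} treated all monotone symmetric norms. Further improvements and hardness bounds for the sum of radii appear in~\cite{Dec}. The absence of a polynomial time constant factor algorithm is a recognized gap; see for instance~\cite{BERW}. We know of no earlier superconstant lower bound for any fixed $\alpha$. The logarithmic lower bound in~\cite{BV} needs $\alpha\ge\log|X|$.

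\medskip\noindent\textbf{Related results.}
Fixed-charge flow and capacitated network design are as hard as Label Cover~\cite{EKS,CKLN}. Those reductions, which use the Min-Rep viewpoint of Kortsarz~\cite{Kor}, charge for labels and join consistent labels by free edges of small capacity. We borrow this outline. Our problem has no edges, so the work lies in making a metric behave as though it did.

\subsection{Our Results and Techniques}

We prove the following.
\begin{enumerate}
\item For every $\alpha>1$, it is NP-hard to approximate the capacitated MMC within $(\log n)^b$, for any constant $b$. Unless NP has quasi-polynomial time algorithms, the factor $2^{\log^{1-\varepsilon}n}$ is also out of reach. Both bounds hold in $\R^D$ for every fixed $D>\alpha+1$ (Theorem~\ref{thm:main}).
\item The same bounds hold in $\R^3$ for the sum of the $\ell$ largest radii (Theorem~\ref{thm:top}).
\item For every $\alpha>1$, uniform instances are NP-hard to approximate within $\Omega(\log n)$ (Theorem~\ref{thm:uniform}).
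\item For $\alpha=1$, there is a randomized $O(\log n)$ approximation with arbitrary capacities (Theorem~\ref{thm:alg}).
\end{enumerate}
So in fixed dimension, capacities turn a problem with an approximation scheme into one with no polylogarithmic approximation. Also, difficulty is not monotone in the norm: $\ell_1$ and $\ell_\infty$ can be approximated well, and no $\ell_p$ between them can. We do not settle whether $\alpha=1$ admits a constant factor. Our lower bounds also say nothing about $\alpha=2$ in two or three dimensions.

We now describe the reduction. The usual obstacle to a large gap is that an algorithm may enlarge every ball by a constant factor, which erases any incidence structure encoded in the distances. Capacities provide a different way to encode incidences. Put $K$ servers of capacity one along a unit segment, each with a client of its own. If every server takes its predecessor's client, then one unit of load crosses the segment at cost $K^{1-\alpha}$. For $\alpha>1$ and large $K$, this is far cheaper than a single ball spanning the segment. We call such a chain a \emph{wire}.

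A wire falls short of being a directed edge of unit capacity in two ways. First, it can carry $j$ units, if each server reaches $j$ places back. This multiplies its cost by $j^\alpha$. We choose $K$ so that the wires account for a constant fraction of the intended cost, and convexity then limits the overloading.

Second, a wire works in both directions, so load could zigzag through labels that nobody paid for. To stop this, we end the wires of a label at distance about $W$ from a \emph{sink} server, and at distance at least one from each other. A single ball at the sink, of cost $O(W^\alpha)$, collects from all of them. Moving load from one wire to another costs at least one per unit. About $W^{D-1}$ wires fit in front of a sink, so the ball is much the better buy when $D-1>\alpha$.

These properties are collected in Lemma~\ref{lem:wiring}, which does not mention the objective function. Section~\ref{sec:wiring} proves it, and Section~\ref{sec:hard} derives the first two results from it. Sections~\ref{sec:uniform} and~\ref{sec:one} treat uniform instances and $\alpha=1$.

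\section{Preliminaries}

We allow several points at one location. This is only a convenience: moving each point by at most $\eta$ changes the $\ell_\alpha$ norm of the radii by at most $2\eta n$, so the points can be made distinct.

\subsection{Label Cover}

A Label Cover instance consists of a bipartite multigraph $(A,B,E)$, label sets $\Sigma_A$ and $\Sigma_B$, and a map $\pi_e:\Sigma_A\to\Sigma_B$ for each edge $e$. A labeling \emph{satisfies} $e=uv$ if $\pi_e$ sends the label of $u\in A$ to the label of $v\in B$. The instance is \emph{satisfiable} if some labeling satisfies every edge. It is \emph{$\gamma$-sound} if no labeling satisfies more than $\gamma|E|$ edges. Let $N$ be the size of the instance, and let $s=\max(|\Sigma_A|,|\Sigma_B|)$.

We use two known facts about distinguishing satisfiable instances from $\gamma$-sound ones.
\begin{itemize}
\item For every constant $b$, the task is NP-hard with $\gamma=(\log N)^{-b}$~\cite{MR,DS}.
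\item For every $\varepsilon>0$, it has no polynomial time algorithm with $\gamma=2^{-\log^{1-\varepsilon}N}$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\mathrm{polylog}\,n})$~\cite{Raz}.
\end{itemize}

\subsection{Regular Instances}

Call an instance \emph{$(m,\Delta)$-regular} if $|A|=|B|=m$ and every degree lies in $[\Delta/2,\Delta]$. The following routine lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:regular}
Given a Label Cover instance with $m$ edges and an integer $\Delta\ge m^2$, we can construct, in time polynomial in $N$ and $\Delta$, an $(m,\Delta)$-regular instance with the same label sets. If the original is satisfiable, so is the new one. If the original is $\gamma$-sound, no labeling satisfies more than $\gamma m\Delta$ edges of the new one.
\end{lemma}

\section{Wiring Servers}\label{sec:wiring}

This section proves the lemma on which the main lower bounds rest.

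\begin{lemma}\label{lem:wiring}
Fix $D\ge3$. Suppose we are given an $(m,\Delta)$-regular Label Cover instance and positive integers $G$ and $K$. Put $W=\lceil(\Delta s)^{1/(D-1)}\rceil$. In time polynomial in the instance size, $G$ and $K$, we can compute an integer $H>3GmW$ that does not depend on $K$, and a capacitated MMC instance in $\R^D$ with $t=|Y|$ and capacities in $\{1,\Delta+1\}$. Some of its servers are grouped into wires of at most $2HK$ servers each, and the following hold.
\begin{enumerate}
\item[(a)] If the Label Cover instance is satisfiable, there is a solution in which $2m$ servers have radius at most $2\sqrt D\,W$, at most $3m\Delta HK$ others have radius $1/K$, and the rest have radius zero.
\item[(b)] Suppose no labeling satisfies more than $\gamma m\Delta$ edges. Consider any solution in which every radius is at most $GmW$, and at most $Gm$ radii are $W$ or more. Then there are at most $72G^2\sqrt\gamma\,m\Delta$ wires whose servers form a set $Y'$ with
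\begin{equation}\label{eq:cut}
\bigl|\{y\in Y: r(y)\ge1\}\bigr|+\frac3H\sum_{y\in Y'}r(y)\ \ge\ \frac38\,m\Delta .
\end{equation}
\end{enumerate}
\end{lemma}

\subsection{Placing Servers and Clients}

A \emph{node} is a pair consisting of a vertex and one of its labels. It is a left or right node according as the vertex is in $A$ or $B$. Number the nodes $1,\dots,\nu$, with left nodes first and the nodes of each vertex consecutive. For each edge $e=uv$ and each $a\in\Sigma_A$, there will be one wire from the node $(u,a)$ to the node $(v,\pi_e(a))$. Let $\omega$ be the number of wires. Each node is an end of at most $\Delta s$ of them. Set
\[
R=GmW,\qquad \Lambda=2R+2W,\qquad H=3(\omega+2D\nu\Lambda).
\]

We write a point of $\R^D$ as $(h,z)$, where $h\in\R$ is its \emph{height} and $z\in\R^{D-1}$. Node $i$ has the base point $z_i=(i\Lambda,0,\dots,0)\in\R^{D-1}$. Its \emph{lanes} are the $W^{D-1}\ge\Delta s$ points of
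\[
z_i+\{0,2,\dots,2W-2\}^{D-1}.
\]
Give each wire one lane at each of its two nodes, using no lane twice. Also give each wire $w$ its own integer height $h_w$, strictly between $H/3$ and $2H/3$.

Let $w$ have left node $i$, left lane $p$ and right lane $q$. It follows a path in the grid $\Z^D$ with four legs:
\begin{enumerate}
\item from $(0,z_i)$ to $(0,p)$, along a shortest grid path;
\item straight up to $(h_w,p)$;
\item from $(h_w,p)$ to $(h_w,q)$ at constant height, meeting no other point with $z\in(2\Z)^{D-1}$;
\item straight up to $(H,q)$.
\end{enumerate}
For the third leg, increase the second coordinate of $z$ by one, raise the first coordinate to $q_1-1$, correct all the other coordinates, and step to $q$. Every intermediate point has an odd coordinate. The whole path has length at most $2H$. Two wires can share a grid vertex only at height zero, and only if they have the same left node.

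The instance is made of four kinds of parts. Each server comes with some \emph{home clients} at its own location.
\begin{itemize}
\item \textbf{Wires.} Cut every grid edge of a wire into $K$ equal pieces. At each resulting point, except the starting point, put a server of capacity $1$ with one home client.
\item \textbf{Gates.} For each left node $i$, put at $(0,z_i)$ a server of capacity $\Delta+1$ with $\Delta+1$ home clients.
\item \textbf{Buses.} Let $u\in A$ have first node $i$ and last node $i'$. Along the segment from $(-W,z_i)$ to $(-W,z_{i'})$, at spacing $1/K$, put servers of capacity $\Delta+1$, each with $\Delta+1$ home clients. At the first point of the segment, add $\deg(u)$ \emph{surplus clients}.
\item \textbf{Sinks.} For each right node $i$, put at $(H+W,z_i)$ a server of capacity $\Delta+1$ with one home client.
\end{itemize}
Every server other than a sink is exactly filled by its home clients. The \emph{parts of} $u\in A$ are its bus, the gates of its nodes, and the wires leaving those nodes.

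\begin{claim}\label{cl:sep}
\begin{enumerate}
\item[(a)] A client within distance $R$ of a gate or bus server of $u$ belongs to a part of $u$. A client at distance less than $W$ from the gate of node $i$ belongs to that gate or to a wire of $i$.
\item[(b)] A client within distance $R$ of the sink of node $i$ is its home client, or lies on a wire of $i$ above height $2H/3$. In the latter case its distance from the sink is at least $W$.
\item[(c)] Suppose a client is at distance less than $1$ from a server on wire $w$. Then it lies on $w$, or else both points have height at most $1$ and the client belongs to the gate or to a wire of the left node of $w$.
\end{enumerate}
\end{claim}

\begin{proof}
Up to height $H/3$, a wire with left node $i$ has its first $z$-coordinate in $[i\Lambda,\,i\Lambda+2W]$. From height $2H/3$ on, the same is true for its right node. These intervals are more than $R$ apart, and $W\le R<H/3$. Buses have height $-W$, sinks have height $H+W$, and all other points have height in $[0,H]$. This gives (a) and (b). For (c), note that disjoint edges of the grid are at distance at least $1$, and recall where wires can meet.
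\end{proof}

\subsection{Shifting Clients}

We prove part (a) of Lemma~\ref{lem:wiring}. Fix a labeling that satisfies every edge, and call the corresponding $2m$ nodes \emph{chosen}. Consider $u\in A$ with chosen node $i$.

From the start of the bus of $u$ to the point $(-W,z_i)$, let each bus server after the first take $\deg(u)$ clients from the preceding point, and give up $\deg(u)$ of its home clients. The clients left over at $(-W,z_i)$ go to the gate of $i$, which gets radius $W$ and gives up $\deg(u)$ home clients.

The first server on each of the $\deg(u)$ wires of $i$ takes one of these. Every later server on such a wire takes the home client of its predecessor. The wire ends at a chosen right node, whose sink takes the last home client. That sink receives at most $\Delta$ such clients, all within distance $2\sqrt D\,W$. Every other client stays with a server at its own location.

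All capacities are respected. The servers of radius $1/K$ lie on at most $m\Delta$ wires and on $m$ buses of length at most $H$. There are at most $2m\Delta HK+mHK\le3m\Delta HK$ of them.

\subsection{Bounding the Flow}

We now prove part (b). The plan is to find the few wires that join two nodes that have been paid for, and to cut the instance across them. A potential function measures how much load crosses the cut.

Fix a solution as in (b). A node is \emph{active} if its gate or sink has radius at least $W$. There are at most $Gm$ active nodes. A vertex $u\in A$ is \emph{heavy} if it has more than $8G$ active nodes, and \emph{light} otherwise. At most $m/8$ vertices are heavy. A left node is \emph{enabled} if it is active and its vertex is light. A wire is \emph{live} if its left node is enabled and its right node is active.

\begin{claim}\label{cl:live}
There are at most $72G^2\sqrt\gamma\,m\Delta$ live wires.
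\end{claim}

\begin{proof}
At most $G\sqrt\gamma\,m$ vertices of $B$ have more than $\gamma^{-1/2}$ active nodes. They are incident to at most $G\sqrt\gamma\,m\Delta$ edges.

Label each vertex independently by a uniformly random active node of its own, or arbitrarily if it has none. Any other edge that has a live wire is then satisfied with probability at least $\sqrt\gamma/(8G)$. No labeling satisfies more than $\gamma m\Delta$ edges, so there are at most $8G\sqrt\gamma\,m\Delta$ such edges.

Hence at most $9G\sqrt\gamma\,m\Delta$ edges have a live wire. An edge has one wire for each label of its left vertex, so at most $8G$ of its wires are live.
\end{proof}

Let $\theta(h)$ equal $1$ for $h\le H/3$, equal $0$ for $h\ge2H/3$, and be linear in between. Define a potential $\psi$ on clients and servers according to the part they belong to.
\begin{itemize}
\item On a bus, including its surplus clients, $\psi=1$ if its vertex is light and $\psi=0$ otherwise.
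\item On a gate, $\psi=1$ if its node is enabled and $\psi=0$ otherwise.
\item On a live wire, $\psi=\theta(h)$ at height $h$. On any other wire, $\psi=1$ if its left node is enabled and $\psi=0$ otherwise.
\item On a sink, $\psi=0$.
\end{itemize}
Let $\sigma(x)$ be the server to which client $x$ is assigned. The \emph{drop} of $x$ is $\psi(x)-\psi(\sigma(x))$.

\begin{claim}\label{cl:lower}
The drops sum to at least $\frac38 m\Delta$.
\end{claim}

\begin{proof}
A server has the same potential as its home clients. Sinks have potential zero, and every other server has capacity equal to its number of home clients. Therefore
\[
\sum_{x\in X}\psi(\sigma(x))\le\sum_{y\in Y}c(y)\psi(y)=\sum_{x\text{ a home client}}\psi(x).
\]
So the total drop is at least the total potential of the surplus clients. This is $\sum_{u\text{ light}}\deg(u)\ge\frac{7m}{8}\cdot\frac\Delta2$.
\end{proof}

\begin{claim}\label{cl:upper}
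Suppose $x$ has positive drop. Then $y=\sigma(x)$ is a wire server. Moreover, either $r(y)\ge1$, or the wire of $y$ is live and the drop is at most $3r(y)/H$.
\end{claim}

\begin{proof}
All radii are at most $R$, so Claim~\ref{cl:sep} applies.

Let $y$ be a gate or bus server of $u$. If $\psi(y)=1$, the drop is not positive. If $u$ is heavy, then $x$ belongs to a part of $u$, so $\psi(x)=0$. In the remaining case, $u$ is light and $y$ is the gate of an inactive node. Then $r(y)<W$, so $x$ belongs to this gate or to one of its wires, and again $\psi(x)=0$.

Let $y$ be a sink. If its node is inactive, $x$ is its home client. If its node is active, each of its wires is live or has potential zero throughout. In both cases the potential vanishes above height $2H/3$. So $\psi(x)=0$.

Finally, let $y$ lie on a wire $w$, with $r(y)<1$. If $x$ is not on $w$, then Claim~\ref{cl:sep}(c) gives $\psi(x)=\psi(y)$. If $x$ is on $w$, the potentials differ only when $w$ is live. In that case they differ by at most $3r(y)/H$, since $\theta$ is $(3/H)$-Lipschitz.
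\end{proof}

A wire server has at most one client, and no drop exceeds $1$. With $Y'$ the set of servers on live wires, Claims~\ref{cl:lower} and~\ref{cl:upper} give~\eqref{eq:cut}. Claim~\ref{cl:live} bounds the number of these wires, and Lemma~\ref{lem:wiring} follows.

\section{Hardness of the Capacitated MMC Problem}\label{sec:hard}

We start from a Label Cover instance of size $N$ with $m$ edges that is either satisfiable or $\gamma$-sound. We assume that $1/N\le\gamma\le\gamma_0$, where $\gamma_0$ is a sufficiently small constant depending on $\alpha$ and $D$. After choosing parameters, we apply Lemma~\ref{lem:regular} and then Lemma~\ref{lem:wiring}. Throughout, $\beta=72G^2\sqrt\gamma$.

\subsection{Inapproximability Guarantee}

Fix $\alpha>1$ and an integer $D>\alpha+1$. Put
\[
C=2(2\sqrt D)^\alpha+3,\qquad g=\gamma^{-(\alpha-1)/(4\alpha)},\qquad G=\lceil Cg\rceil .
\]
Since $W\le2(\Delta s)^{1/(D-1)}$ and $\alpha/(D-1)<1$, there is a polynomially bounded $\Delta\ge m^2$ with
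\begin{equation}\label{eq:Delta}
\Delta\ge8GW^\alpha .
\end{equation}
This choice determines $H$. Let $K$ be the least integer with $K^{\alpha-1}\ge\Delta H/W^\alpha$. The right side exceeds $1$, so $K\ge2$ and
\begin{equation}\label{eq:K}
\Delta H/W^\alpha\ \le\ K^{\alpha-1}\ \le\ 2^{\alpha-1}\Delta H/W^\alpha .
\end{equation}
The resulting instance has size $n=N^{O(1)}$.

\begin{claim}\label{cl:gap}
In the satisfiable case, there is a solution of cost at most $CmW^\alpha$. In the $\gamma$-sound case, every solution costs more than $GmW^\alpha$.
\end{claim}

\begin{proof}
By~\eqref{eq:K}, the solution of Lemma~\ref{lem:wiring}(a) costs at most
\[
2m(2\sqrt D\,W)^\alpha+3m\Delta HK^{1-\alpha}\le CmW^\alpha .
\]

In the $\gamma$-sound case, suppose that some solution costs at most $GmW^\alpha$. Its radii are at most $GmW$, and at most $Gm$ of them are $W$ or more. So Lemma~\ref{lem:wiring}(b) applies. By~\eqref{eq:Delta}, the first term of~\eqref{eq:cut} is at most $GmW^\alpha\le m\Delta/8$.

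For the second term, we have $|Y'|\le2HK\beta m\Delta$. H\"older's inequality and~\eqref{eq:K} give
\[
\Bigl(\frac3H\sum_{y\in Y'}r(y)\Bigr)^{\alpha}
\le\frac{3^\alpha}{H^\alpha}\,(2HK\beta m\Delta)^{\alpha-1}\,GmW^\alpha
\le12^\alpha\,G\beta^{\alpha-1}(m\Delta)^\alpha .
\]
By the choice of $G$,
\[
G\beta^{\alpha-1}=O\bigl(G^{2\alpha-1}\gamma^{(\alpha-1)/2}\bigr)=O\bigl(\gamma^{(\alpha-1)/(4\alpha)}\bigr).
\]
For small enough $\gamma_0$, the second term is therefore at most $m\Delta/8$ as well. This contradicts~\eqref{eq:cut}.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Fix $\alpha>1$ and an integer $D>\alpha+1$. Consider the capacitated MMC in $\R^D$ with $k=1$, $t=|Y|$ and two distinct capacities.
\begin{enumerate}
\item[(a)] For every constant $b$, it is NP-hard to approximate within $(\log n)^b$.
\item[(b)] For every $\varepsilon>0$, it has no polynomial time $2^{\log^{1-\varepsilon}n}$ approximation, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\mathrm{polylog}\,n})$.
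\end{enumerate}
Both statements also hold when the objective is the $\ell_\alpha$ norm of the radii.
\end{theorem}

\begin{proof}
Claim~\ref{cl:gap} gives a gap of $g$ for the sum of powers and $g^{1/\alpha}$ for the norm. Each is a fixed positive power of $1/\gamma$, and $\log n=O(\log N)$. For (a), take $\gamma=(\log N)^{-b'}$ with $b'$ a large constant. For (b), take $\gamma=2^{-\log^{1-\varepsilon/2}N}$.
\end{proof}

\begin{remark}
Every server shares its location with a home client. So the theorem covers the clustering formulation of~\cite{BLS}, in which each point is a client and has a non-negative capacity: identify each server with one of its home clients, and give the other clients capacity zero.

The theorem also holds for every fixed demand $k$. Replace each server by $k$ copies, call a node active if some copy has radius at least $W$, and sum the drops over all assigned client--server pairs. Only the constants change.
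\end{remark}

\subsection{The Sum of the $\ell$ Largest Radii}

This objective interpolates between the largest radius and the sum of all radii. Here $\ell$ is part of the input.

\begin{theorem}\label{thm:top}
Statements (a) and (b) of Theorem~\ref{thm:main} hold in $\R^3$ for the sum of the $\ell$ largest radii.
\end{theorem}

\begin{proof}
Take $D=3$, $G=\lceil8\gamma^{-1/8}\rceil$, and a polynomially bounded $\Delta\ge m^2$ with $\Delta\ge8GW$. Let $K=G+1$ and $\ell=KmW$. In the satisfiable case, the cost is at most $4\sqrt3\,mW+\ell/K\le8mW$.

In the $\gamma$-sound case, suppose that some solution costs at most $GmW$, a number smaller than $\ell$. Then every radius is at most $GmW$, at most $Gm$ radii are $W$ or more, and at most $GmW\le m\Delta/8$ radii are $1$ or more. Splitting $Y'$ into groups of at most $\ell$ servers gives
\[
\frac3H\sum_{y\in Y'}r(y)\le\frac3H\Bigl(1+\frac{2HK\beta m\Delta}{\ell}\Bigr)GmW\le1+6G\beta\,m\Delta .
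\]
Since $G\beta=O(\gamma^{1/8})$, this is at most $m\Delta/8$ for small $\gamma_0$, contradicting~\eqref{eq:cut}. The gap is thus at least $\gamma^{-1/8}$, and we conclude as in Theorem~\ref{thm:main}.
\end{proof}

\section{The Uniform Problem}\label{sec:uniform}

The previous reduction relies on wires having small capacity. With equal capacities, wires still transmit load almost for free, and this suffices to encode Set Cover. The construction resembles the standard reduction to node-weighted Steiner tree~\cite{KR}.

Take a Set Cover instance with $N$ elements, a family $\mathcal S$ of polynomially many nonempty sets, and optimum $\tau$. It is NP-hard to approximate $\tau$ within $(1-\varepsilon)\ln N$~\cite{DS}. Put
\[
U=2+\sum_{S\in\mathcal S}|S|,\qquad \Lambda=2N+1,\qquad K=\lceil(N\Lambda)^{1/(\alpha-1)}\rceil .
\]

We build a weighted graph with a \emph{root} for every element and a \emph{hub} for every set. For each $e\in S$, add a path of $\Lambda K$ edges of length $1/K$ that starts at the root of $e$. Join its other end to the hub of $S$ by an edge of length $1$. The \emph{tree} of $e$ consists of its root and its paths.

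Place $U+1$ clients at each root, $U-|S|$ at the hub of $S$, and $U$ at every other vertex. Place a server of capacity $U$ at every vertex. Let $t$ be the number of vertices, and use the shortest path metric.

\begin{claim}\label{cl:uniform}
The optimal cost lies between $\tau$ and $\tau+1$. The lower bound holds even if the $t$ servers may be placed at any vertices, with repetition.
\end{claim}

\begin{proof}
Given a cover, shift one client from each root along the path to a set of the cover that contains the element. The hub of that set absorbs it with radius $1$. The total cost is at most $\tau+N\Lambda K^{1-\alpha}\le\tau+1$.

Conversely, consider any solution. Since $\tau\le N$, we may assume that its radii are less than $N$. Call a server \emph{crossing} if it has a client in some tree and another client outside that tree.

Every tree contains a client of a crossing server. Otherwise, the servers that have clients in the tree serve exactly the clients of the tree, whose number is $1$ modulo $U$. They then leave at least $U-1$ capacity unused. But the total unused capacity is at most $tU-|X|=\sum_S|S|-N<U-1$.

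Every path that leaves a tree uses an edge of length $1$ to a hub. So a crossing server has radius at least $1$, and its ball contains the hub of some set $S$. The ball lies within distance $2N<\Lambda$ of this hub, and hence meets only trees of elements of $S$. These sets form a cover, whose size is at most the cost.
\end{proof}

Since $n=N^{O(1)}$ and $\tau+1\le2\tau$, we obtain the following.

\begin{theorem}\label{thm:uniform}
For every fixed $\alpha>1$, there is a constant $b>0$ such that the uniform capacitated MMC is NP-hard to approximate within $b\log n$. This remains true if every client location may host any number of servers.
\end{theorem}

\section{The Case $\alpha=1$}\label{sec:one}

At $\alpha=1$, a wire costs as much as one ball that spans it, and the reductions fail. We show that this is unavoidable. The algorithm follows the standard route through random hierarchical partitions~\cite{FRT}. What needs care is that the dynamic program cannot afford to remember the capacities of individual servers.

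Write $B(y,r)$ for the ball of radius $r$ about $y$. We use the following fact~\cite{MN}. For every $\delta>0$, one can sample in polynomial time a partition of $X\cup Y$ into parts of diameter at most $\delta$, such that for all $y$ and all $r\le\delta/8$,
\begin{equation}\label{eq:pad}
\Pr[\,B(y,r)\text{ meets two parts}\,]\le\frac{16r}{\delta}\,\ln\frac{|B(y,\delta)|}{|B(y,\delta/8)|}.
\end{equation}

\subsection{Algorithm}

We may assume that all capacities are at most $n$. Try every possible value $r^*$ for the largest radius of an optimal solution. If $r^*=0$, open servers at each location in order of decreasing capacity until they suffice.

Otherwise, let $\delta_j=2^jr^*/n$ for $0\le j\le J=\lceil2\log_2n\rceil$. The parts of level $J$ are the components of the graph that joins points at distance at most $r^*$. For $j=J-1,\dots,0$, sample a partition satisfying~\eqref{eq:pad} with $\delta=\delta_j$, and intersect it with the partition of level $j+1$. The parts form a forest, and those of level $j$ have diameter at most $\delta_j$.

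Rank the servers $1,2,\dots$ by decreasing capacity, breaking ties arbitrarily. For a part $v$, let $\best(v,q)$ be its first $q$ servers in this order. For a set $O$ of servers, let $c(O)$ be its total capacity.

A \emph{plan} consists of a set $O$ of at most $t$ servers and, for each part $v$ below level $J$, a number $q_v\ge0$ with $\best(v,q_v)\subseteq O$. Its cost is $\sum_vq_v\,\delta_{\mathrm{level}(v)+1}$. The \emph{balance} of a part is
\[
b_v=\begin{cases}
c(O\cap v)-|X\cap v| & \text{if $v$ has level $0$},\\[2pt]
\sum_{w\text{ a child of }v}\min\{b_w,\ c(\best(w,q_w))\} & \text{otherwise}.
\end{cases}
\]
The plan is \emph{feasible} if every part of level $J$ has non-negative balance.

A cheapest feasible plan can be found by dynamic programming. The requirements imposed on $v$ by itself and its ancestors say only that its servers of rank at most some $\rho$ are open. So a state consists of $v$, $\rho$, the number of open servers in $v$, and $b_v$. At level $0$ it is best to open servers in rank order. At a higher level, we add the children one at a time, trying each value of $q_w$. The parts of level $J$ are combined in the same way.

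The algorithm opens the set $O$ of this plan. It allows each open server a radius of $\delta_0$, raised to $\delta_{j+1}$ if $j$ is the highest level of a part $v$ whose set $\best(v,q_v)$ contains the server. It then finds an assignment by maximum flow.

\subsection{Approximation Guarantee}

\begin{claim}\label{cl:plan1}
For a feasible plan, the allowed radii admit an assignment. They sum to at most $r^*$ plus the cost of the plan.
\end{claim}

\begin{proof}
The cost bound holds because $n\delta_0=r^*$. We show the following by induction on the level. All but at most $\max(0,-b_v)$ clients of $v$ can be assigned to servers of $v$, leaving at least $\max(0,b_v)$ spare capacity on servers whose balls contain $v$. This is immediate at level $0$.

Let $w$ be a child of $v$ with $b_w>0$. As long as possible, move clients from $\best(w,q_w)$ to other servers of $w$ that have spare capacity and whose balls contain $w$. At the end, $\best(w,q_w)$ has spare capacity at least $\min\{b_w,c(\best(w,q_w))\}$. The balls of these servers contain $v$. So we can give them the unassigned clients from the children of negative balance, until either the clients or the spare capacity run out. This proves the statement for $v$.
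\end{proof}

Fix an optimal solution, and suppose $r^*$ is correct. For each open server $y$, let $j(y)$ be the lowest level at which $y$ and all its clients lie in one part.

\begin{claim}\label{cl:plan2}
There is a feasible plan of cost at most $2\sum_y\delta_{j(y)}$.
\end{claim}

\begin{proof}
Let $A_v$ be the set of open servers $y\in v$ with $j(y)>\mathrm{level}(v)$, and let $q_v=|A_v|$.

Suppose some $y'\in\best(v,q_v)$ is closed. Then some $y\in A_v$ comes after $y'$ in rank order. Close $y$, open $y'$, and let $y'$ inherit the clients and the value $j(y)$. Capacities are respected, and the clients still lie in the part of level $j(y)$ that contains their server. Update the sets $A_v$ and the numbers $q_v$, and repeat. The sum of the ranks of the open servers decreases each time, so we eventually reach a plan. Its cost is $\sum_y\sum_{j<j(y)}\delta_{j+1}\le2\sum_y\delta_{j(y)}$.

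Let $f_v$ be the total load of the servers in $v$, minus $|X\cap v|$. We show by induction that $b_v\ge f_v$. This is clear at level $0$. For a child $w$ of $v$, only the servers of $A_w$ have clients outside $w$, so $f_w\le c(A_w)\le c(\best(w,q_w))$. Together with $f_w\le b_w$, this gives $b_v\ge\sum_wf_w=f_v$. At level $J$ we have $f_v=0$, so the plan is feasible.
\end{proof}

\begin{theorem}\label{thm:alg}
For $\alpha=1$ and $k=1$, with arbitrary capacities and any bound $t$, there is a randomized polynomial time algorithm whose expected cost is $O(\log n)$ times the optimum.
\end{theorem}

\begin{proof}
If $j(y)>0$, the partition sampled at level $j(y)-1$ splits $B(y,r(y))$. Levels with $\delta_j<8r(y)$ contribute at most $32r(y)$ to $\mathbb E[\delta_{j(y)}]$. Applying~\eqref{eq:pad} to the other levels and telescoping, we get
\[
\mathbb E[\delta_{j(y)}]\le\delta_0+32r(y)+32r(y)\sum_j\ln\frac{|B(y,\delta_j)|}{|B(y,\delta_j/8)|}\le\delta_0+O(\log n)\,r(y).
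\]
By Claims~\ref{cl:plan1} and~\ref{cl:plan2}, the expected cost is at most $3r^*+O(\log n)\sum_yr(y)$. Since $r^*$ is at most the optimum, the theorem follows.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{An} H.-C. An, A. Bhaskara, C. Chekuri, S. Gupta, V. Madan, and O. Svensson. Centrality of trees for capacitated $k$-center. \emph{Math. Program.} 154, 2015.

\bibitem{BLS} S. Bandyapadhyay, W. Lochet, and S. Saurabh. FPT constant-approximations for capacitated clustering to minimize the sum of cluster radii. \emph{SoCG}, 2023.

\bibitem{BV} S. Bandyapadhyay and K. Varadarajan. Approximate clustering via metric partitioning. arXiv:1507.02222.

\bibitem{BIV} S. Bhowmick, T. Inamdar, and K. Varadarajan. On metric multi-covering problems. arXiv:1602.04152.

\bibitem{BERW} M. Buchem, K. Ettmayr, H. K. K. Rosado, and A. Wiese. A $(3+\epsilon)$-approximation algorithm for the minimum sum of radii problem with outliers and extensions for generalized lower bounds. \emph{SODA}, 2024.

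\bibitem{Dec} Capacitated sum of radii: improved FPT approximations and hardness bounds. arXiv:2612.07177, 2026.

\bibitem{CKLN} D. Chakrabarty, R. Krishnaswamy, S. Li, and S. Narayanan. Capacitated network design on undirected graphs. \emph{APPROX}, 2013.

\bibitem{CP} M. Charikar and R. Panigrahy. Clustering to minimize the sum of cluster diameters. \emph{J. Comput. Syst. Sci.} 68, 2004.

\bibitem{CHK} M. Cygan, M. Hajiaghayi, and S. Khuller. LP rounding for $k$-centers with non-uniform hard capacities. \emph{FOCS}, 2012.

\bibitem{DS} I. Dinur and D. Steurer. Analytical approach to parallel repetition. \emph{STOC}, 2014.

\bibitem{EKS} G. Even, G. Kortsarz, and W. Slany. On network design problems: fixed cost flows and the covering Steiner problem. \emph{ACM Trans. Algorithms} 1, 2005.

\bibitem{FRT} J. Fakcharoenphol, S. Rao, and K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. Syst. Sci.} 69, 2004.

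\bibitem{FG} A. Filtser and A. Gadekar. FPT approximations for capacitated sum of radii and diameters. arXiv preprint, 2024.

\bibitem{HFWX} Z. Huang, Q. Feng, J. Wang, and J. Xu. PTAS for minimum cost multi-covering with disks. \emph{SODA}, 2021.

\bibitem{IV} T. Inamdar and K. Varadarajan. Capacitated sum-of-radii clustering: an FPT approximation. \emph{ESA}, 2020.

\bibitem{JKY} R. Jaiswal, A. Kumar, and J. Yadav. FPT approximation for capacitated sum of radii. \emph{ITCS}, 2024.

\bibitem{KR} P. Klein and R. Ravi. A nearly best-possible approximation algorithm for node-weighted Steiner trees. \emph{J. Algorithms} 19, 1995.

\bibitem{Kor} G. Kortsarz. On the hardness of approximating spanners. \emph{Algorithmica} 30, 2001.

\bibitem{MN} M. Mendel and A. Naor. Ramsey partitions and proximity data structures. \emph{J. Eur. Math. Soc.} 9, 2007.

\bibitem{MR} D. Moshkovitz and R. Raz. Two-query PCP with subconstant error. \emph{J. ACM} 57, 2010.

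\bibitem{Raz} R. Raz. A parallel repetition theorem. \emph{SIAM J. Comput.} 27, 1998.

\end{thebibliography}

\appendix
\section{The Proof of Lemma~\ref{lem:regular}}\label{app}

Replace each vertex $u$ by $\deg(u)$ copies, so that each side has $m$ vertices. For each edge $e=uv$, join every copy of $u$ to every copy of $v$ by
\[
\Bigl\lfloor\frac{\Delta}{\deg(u)\deg(v)}\Bigr\rfloor
\]
parallel edges that carry the map $\pi_e$. Without the rounding, every copy would have degree exactly $\Delta$. Since $\Delta\ge m^2\ge\deg(u)\deg(v)$, the rounding loses at most a factor of two. So the new instance is $(m,\Delta)$-regular.

A labeling that satisfies every original edge extends to the copies. Conversely, take any labeling of the copies. Label each original vertex independently by the label of a uniformly random copy, and let $p_e$ be the probability that $e$ is satisfied. At most $\Delta p_e$ of the edges that replace $e$ are satisfied. If the original instance is $\gamma$-sound, then $\sum_ep_e\le\gamma m$. Hence at most $\gamma m\Delta$ of the new edges are satisfied. \qed

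\end{document}
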